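\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,scale=0.78]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Classification of the Self-similar Solutions\\ to Fradkov's Model for Grain Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all nonnegative self-similar solutions with finite number of grains and finite area for Fradkov's kinetic model of planar grain growth. They exist if and only if the switching parameter $\beta$ lies below an explicit threshold, which is approximately $9.68$ for the model with infinitely many topological classes. Existence was previously known for $\beta<2$. Below the threshold there is exactly one rapidly decaying solution with given area, and it is the only solution if the number of classes is finite. The infinite system has in addition a one-parameter family of solutions with algebraic tails precisely when the coupling weight of the rapidly decaying solution is less than one, which is the case for all $\beta<4$. The proof reduces the problem to a scalar equation and rests on a sign property of the exit law of a single grain.
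\end{abstract}

\noindent Keywords: \emph{grain growth, kinetic model, self-similar solution, uniqueness, fat tails}

\smallskip
\noindent MSC (2020): 35C06, 35Q82, 60J25, 74A50

{\scriptsize\tableofcontents}

\section{Introduction}

A polycrystal coarsens because its grain boundaries move by curvature and small grains disappear. The statistics of the remaining grains are expected to become self-similar and independent of the initial state. For a mathematical model this raises two basic questions: when do self-similar solutions exist, and how many are there? We answer both for the mean-field model of Fradkov \cite{Fr88}.

The initial value problem for this model was solved in \cite{HHNV08}, and a larger class of kinetic models and particle systems is studied in \cite{KMP21}. Self-similar solutions were constructed by Herrmann, Lauren\c{c}ot, and Niethammer \cite{HLN12}. Their theorem, which we recall below, is to our knowledge the best available result.

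\subsection{The kinetic model}

Let $f_n(a,t)$ be the number density of grains with area $a\ge0$ and $n$ neighbours. The topological class $n$ is an integer with $2\le n\le N$, where $7\le N\le\infty$. By the von Neumann--Mullins law the area of a grain changes, in suitable units, with velocity
\[ v_n:=n-6 . \]
Fradkov's model reads
\begin{equation}\label{model}
\partial_tf_n+v_n\partial_af_n=\Gamma(f)\,(Jf)_n,\qquad f_n(0,t)=0\quad\text{for } n\ge7 ,
\end{equation}
where the collision operator is
\[
(Jf)_n=(J^+f)_n-d_nf_n,\qquad (J^+f)_n=(\beta+1)(n+1)f_{n+1}+\beta(n-1)f_{n-1}.
\]
Here $f_1=f_{N+1}=0$, and $d_2=2\beta$, $d_n=(2\beta+1)n$ for $2<n<N$, and $d_N=(\beta+1)N$. The parameter $\beta>0$ compares the frequency of neighbour switching with that of grain vanishing. The coupling weight is chosen so that the mean number of neighbours remains six. With $X_n=\int_0^\infty f_n\dd a$ it is
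\begin{equation}\label{Gamma}
\Gamma(f)=\frac{\sum_{n=2}^5v_n^2f_n(0)}{\sum_n nX_n-2(\beta+1)X_2+\beta NX_N},
\end{equation}
where the term $\beta NX_N$ is omitted for $N=\infty$.

\subsection{Self-similar solutions and main result}

The ansatz $f_n(a,t)=t^{-2}g_n(a/t)$ leads to $-2g_n-(\xi-v_n)g_n'=\Gamma(Jg)_n$ with a constant $\Gamma>0$. As in \cite{HLN12}, we understand this equation and its boundary conditions in the weak sense, that is,
\begin{equation}\label{weak}
\int_0^\infty g_n\big((\xi-v_n)\phi'-\phi\big)\dd\xi+(6-n)_+\,g_n(0)\phi(0)=\Gamma\int_0^\infty(Jg)_n\phi\dd\xi
\end{equation}
for all $n$ and all smooth $\phi$ with compact support in $[0,\infty)$. From now on we write
\[
X_n=\int_0^\infty g_n\dd\xi,\qquad Y_n=\int_0^\infty\xi g_n\dd\xi .
\]
A \emph{profile with weight $\Gamma>0$} is a nontrivial nonnegative solution of \eqref{weak} with $\sum_n(X_n+Y_n)<\infty$. Its \emph{area} is $\sum_nY_n$. Every profile satisfies $\Gamma=\Gamma(g)$, see Lemma \ref{L:moments}.

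It is proved in \cite{HLN12} that for $0<\beta<2$ there is a profile which has compact support if $N<\infty$ and decays exponentially if $N=\infty$. The simulations in that paper suggest that for $N<\infty$ there is a unique profile with given area for every $\beta$, but even the uniqueness of $\Gamma$ was left open. For $N=\infty$ its authors conjecture that the rapidly decaying profile is unique, and they point out that slowly decaying profiles might exist.

To state our result we set
\[
q:=\frac{\beta}{1+\beta},\qquad \pi_n:=\frac{q^n}{n},\qquad \mu:=\sum_{n=2}^Nv_n\pi_n .
\]
We have $J\pi=0$, so $\mu$ is proportional to the mean velocity in topological equilibrium. The function $q^{-6}\mu$ is strictly increasing in $q\in(0,1)$. It tends to $-\infty$ as $q\to0$ and to $\sum_{n=2}^N(1-6/n)$ as $q\to1$, and this sum is negative for $N\le14$ and positive for $N\geq15$. Hence
\[
\mu<0\quad\Longleftrightarrow\quad\beta<\beta_*(N),
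\]
where $\beta_*(N)=\infty$ for $N\le14$ and $\beta_*(N)$ is the unique zero of $\mu$ for $15\le N\le\infty$. In particular, $\beta_*(\infty)\approx9.68$ is the positive solution of
\[
\beta(\beta+6)=6(1+\beta)\ln(1+\beta).
\]

\begin{theorem}\label{T:main}
Let $\beta>0$ and $7\le N\le\infty$. A profile exists if and only if $\beta<\beta_*(N)$. In this case there is a number $\Gamma_*=\Gamma_*(\beta,N)>0$ with the following properties.
\begin{enumerate}
\item The set of weights of all profiles is
\[
\{\Gamma_*\}\quad\text{for } N<\infty,\qquad\quad \{\Gamma_*\}\cup\{\Gamma:\ \Gamma_*<\Gamma<1\}\quad\text{for } N=\infty .
\]
For each of these weights there is exactly one profile with prescribed area.
\item For $N<\infty$ the profile is supported in $[0,N-6]$. For $N=\infty$ the profile with weight $\Gamma_*$ satisfies
\[
X_n\sim c\,n^{1/\Gamma_*-1}q^n\quad\text{as } n\to\infty,\qquad
\sum_n\int_0^\infty e^{\lambda\xi}g_n\dd\xi<\infty\quad\text{for }\lambda<\ln(1+1/\beta).
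\]
\item For $N=\infty$ the profile with weight $\Gamma_*<\Gamma<1$ satisfies
\[
X_n\sim c\,n^{-1-1/\Gamma}\quad\text{as } n\to\infty,\qquad
c\,\xi^{-1/\Gamma}\le\sum_n\int_\xi^\infty g_n(\eta)\dd\eta\le C\xi^{-1/\Gamma}\quad\text{for }\xi\ge1 .
\]
\item For $N=\infty$ we have $\Gamma_*<1$ if $\beta<4$, and $\Gamma_*>1$ if $\beta\ge5.3$.
\end{enumerate}
\end{theorem}

Here and below, $c$ and $C$ are positive constants that may depend on the parameters and on the area, and may change between occurrences. We add some comments.
\begin{enumerate}
\item The uniqueness of self-similar solutions expected in \cite{HLN12} is true, but existence for all $\beta$ holds only if $N\le14$. For $N\ge15$ the weight $\Gamma_*$ diverges as $\beta\nearrow\beta_*(N)$, see Corollary \ref{C:necessary}.
\item Slowly decaying profiles exist in the whole range $0<\beta<2$ considered in \cite{HHNV08,HLN12}. For $5.3\le\beta<\beta_*(\infty)$ the profile of the infinite system is unique without any further decay assumption.
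\item The theorem concerns the profile equation. We do not prove that solutions of \eqref{model} become self-similar, which is conjectured in \cite{HLN12} for an upwind discretization with $N<\infty$. Nor do we determine the sign of $\Gamma_*-1$ for $4\le\beta<5.3$.
\end{enumerate}

The proof does not use the existence result of \cite{HLN12}. In Section \ref{S:tails} we observe that the tail integrals of a profile solve a conservative transport system whose inflow is given by the moments $X_n$. A maximum principle for this system shows that $\mu<0$ is necessary. In Section \ref{S:grain} we follow a single grain and study the probability that it is five-sided when it vanishes. The main step is Lemma \ref{L:sign}: the derivative of this probability with respect to the initial area changes sign at most once in $n$. This allows us to compare different values of $\Gamma$. In Section \ref{S:class} we reduce the problem to a scalar function of $\Gamma$, construct the profiles, and estimate their decay.

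Several of our tools have precedents. The recursion for the moments $X_n$ appears in \cite{HHNV08}, and bounds on its successive ratios give the decay estimates in \cite{HLN12}. Piecewise deterministic Markov processes \cite{Da84} are used for grain growth in \cite{KMP21}. Return probabilities and time reversal are standard in the theory of fluid queues \cite{BRW80,Ro94}. Counting sign changes in cooperative tridiagonal systems is a known technique \cite{Sm84}, although our system is cooperative only in part of its domain. Finally, the slowly decaying profiles are analogous to the families of quasi-stationary distributions of birth-death chains \cite{vD91}. For fat tails in another coarsening model see \cite{HLN09}.

\section{The integrated profile equation}\label{S:tails}

We use the variables
\[
\eps:=1/\Gamma,\qquad x:=\Gamma\xi,\qquad G_n(x):=\int_{\eps x}^\infty g_n(\xi)\dd\xi ,
\]
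so that $G_n(0)=X_n$ and $\int_0^\infty G_n\dd x=\Gamma Y_n$.

\subsection{Reformulation and moment balances}

\begin{lemma}\label{L:reform}
The profiles with weight $1/\eps$ correspond precisely to the nontrivial families of nonnegative, nonincreasing, absolutely continuous functions $G_n$ on $[0,\infty)$ with $\sum_n\big(G_n(0)+\int_0^\infty G_n\dd x\big)<\infty$ that satisfy
\begin{equation}\label{G}
\big((v_n-\eps x)G_n\big)'=(JG)_n\qquad\text{almost everywhere, for all } n,
\end{equation}
and, with $X_n=G_n(0)$,
\begin{equation}\label{X}
\eps X_n+(JX)_n=0\qquad\text{for } n\ge6 .
\end{equation}
Moreover, each profile satisfies $\eps X_n+(JX)_n\ge0$ for $n\le5$.
\end{lemma}

\begin{proof}
Equation \eqref{weak} says that $(\xi-v_n)g_n$ is absolutely continuous with derivative $-g_n-\Gamma(Jg)_n$ and with value $(6-n)_+g_n(0)$ at $\xi=0$. This function has a limit at infinity, which is zero because $g_n$ is integrable. Thus \eqref{weak} is equivalent to
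\[
(\xi-v_n)g_n(\xi)=\int_\xi^\infty\big(g_n+\Gamma(Jg)_n\big)\dd\eta,\qquad (6-n)_+g_n(0)=X_n+\Gamma(JX)_n .
\]
The first identity is \eqref{G}. The second is \eqref{X} if $n\ge6$. For $n\le5$ the first identity shows that $g_n$ is continuous on $[0,\infty)$, and the second only identifies $g_n(0)\geq0$ as its boundary value.
\end{proof}

Since $G_n$ is monotone and integrable, $xG_n(x)\to0$ as $x\to\infty$. The integrations below therefore produce no boundary terms at infinity. We introduce the topological fluxes
\[
F_n:=(\beta+1)(n+1)G_{n+1}-\beta nG_n=\beta q^n\Big(\frac{G_{n+1}}{\pi_{n+1}}-\frac{G_n}{\pi_n}\Big),\qquad 2\le n<N,
\]
and set $F_1=F_N=0$, so that $(JG)_n=F_n-F_{n-1}$.

We often sum over $n\le M$ and then let $M\to N$. For $N<\infty$ this means $M=N$. For $N=\infty$ it means that $M\to\infty$ along a sequence with
\[
M(X_M+X_{M+1}+Y_M+Y_{M+1})\to0 .
\]
Such a sequence exists because $\sum_n(X_n+Y_n)<\infty$. In both cases $F_M(0)\to0$ and $\int_0^\infty|F_M|\dd x\to0$.

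\begin{lemma}\label{L:moments}
Every profile satisfies $\sum_nnX_n<\infty$, the relation $\Gamma=\Gamma(g)$, and
\begin{gather}
\sum_n(v_n-\eps x)G_n(x)=0\quad\text{for } x\ge0,\qquad\text{in particular}\quad\sum_nv_nX_n=0,\label{poly}\\
\int_0^\infty F_n\dd x=\sum_{l>n}v_lX_l,\qquad F_n(0)=\eps\sum_{l>n}X_l\qquad\text{for } n\ge5 .\label{flux}
\end{gather}
\end{lemma}

\begin{proof}
Integrating \eqref{G} gives
\[
\sum_{n\le M}(\eps x-v_n)G_n(x)=\int_x^\infty F_M\dd y\qquad\text{for every } M .
\]
We first take $x=0$ and let $M\to N$. As the terms with $n\ge6$ have one sign, we obtain $\sum_nnX_n<\infty$ and $\sum_nv_nX_n=0$. Now \eqref{poly} and the first part of \eqref{flux} follow. The second part follows by summing \eqref{X}, and it implies $nF_n(0)\to0$ if $N=\infty$. Finally, we multiply $(6-n)_+g_n(0)=X_n+\Gamma(JX)_n$ by $6-n$ and sum by parts. This yields
\[
\sum_{n=2}^5v_n^2g_n(0)=\Gamma\sum_nF_n(0),
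\]
and $\sum_nF_n(0)$ is the denominator in \eqref{Gamma}. Both sides are positive, since summation without the factor $6-n$ gives $\sum_{n\le5}|v_n|g_n(0)=\sum_nX_n>0$.
\end{proof}

\subsection{Maximum principles and nonexistence}

\begin{lemma}\label{L:mono}
For every profile and every $x\ge0$, the sequence $G_n(x)/\pi_n$ is nondecreasing in $n$.
\end{lemma}

\begin{proof}
From \eqref{G} and $v_n=v_{n+1}-1$ we get, for $2\le n<N$,
\[
\big((v_n-\eps x)F_n\big)'=(\beta+1)(n+1)\big(F_{n+1}-F_n-G_{n+1}'\big)+\beta n(F_{n-1}-F_n).
\]
We multiply by $-\mathbf 1_{\{F_n<0\}}$, use $G_{n+1}'\le0$, and integrate. With $F_n^-=\max\{-F_n,0\}$ and $I_n=\int_0^\infty F_n^-\dd x$ this gives
\[
-v_nF_n^-(0)\le(\beta+1)(n+1)(I_{n+1}-I_n)-\beta n(I_n-I_{n-1}).
\]
The left-hand side is nonnegative for $n\le6$ and vanishes for $n\ge7$ by \eqref{flux}. Since $I_2\ge I_1=0$, induction shows that $I_n$ is nondecreasing. But $I_M\to0$ as $M\to N$. Hence all $I_n$ vanish, and $F_n\ge0$.
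\end{proof}

\begin{corollary}\label{C:necessary}
Every profile satisfies $X_5>0$ and $\mu\le-q^8/(49\beta\Gamma)$. In particular, there is no profile if $\beta\ge\beta_*(N)$.
\end{corollary}

\begin{proof}
The sequence $k_n=X_n/\pi_n$ is nondecreasing and nontrivial, so $X_n>0$ for some $n\ge7$. By \eqref{poly} we also have $X_n>0$ for some $n\le5$, and thus $k_6\ge k_5>0$. All terms $v_n\pi_n(k_n-k_6)$ are nonnegative, so
\[
0=\sum_nv_n\pi_nk_n\ge k_6\mu+\pi_7(k_7-k_6).
\]
By \eqref{flux} we have $\beta q^6(k_7-k_6)=F_6(0)\ge\eps X_7\ge\eps\pi_7k_6$, and the claim follows.
\end{proof}

\begin{lemma}\label{L:determined}
Two profiles coincide if they have the same weight and the same moments $X_n$ for $n\ge7$.
\end{lemma}

\begin{proof}
Let $D_n=|G_n-\tilde G_n|$. Since $J^+$ has nonnegative entries, \eqref{G} implies
\[
r_n:=(JD)_n-\big((v_n-\eps x)D_n\big)'\ge0 .
\]
We integrate, sum over $n\le M$, and let $M\to N$ along a sequence that belongs to the profile $G+\tilde G$. We find $\sum_n\int_0^\infty r_n\dd x=\sum_{n\le5}v_nD_n(0)\le0$. Thus all $r_n$ vanish and $D_2(0)=0$. Now $r_2=0$ gives $((4+\eps x)D_2)'\le d_2D_2$, so $D_2\equiv0$ by Gronwall's lemma. If $D_2,\dots,D_n$ vanish, then $r_n=0$ gives $D_{n+1}\equiv0$.
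\end{proof}

\section{The dynamics of a single grain}\label{S:grain}

Let $Q$ and $Q^+$ be the transposes of $J$ and $J^+$. Then $Q$ generates a nonexplosive birth-death chain $(n_t)$, which moves up at rate $\beta n$ if $n<N$ and down at rate $(\beta+1)n$ if $n>2$. We take its paths right-continuous. The chain is reversible with respect to $\pi$:
\begin{equation}\label{rev}
(J^+(\pi k))_n=\pi_n(Q^+k)_n,\qquad (J(\pi k))_n=\pi_n(Qk)_n .
\end{equation}
For $\eps\ge0$ let $x_t$ solve $\dot x_t=v_{n_t}-\eps x_t$. The pair $(x_t,n_t)$ is a Markov process with generator
\[
(\cL u)_n=(v_n-\eps x)u_n'+(Qu)_n .
\]
We write $\PP_{x,n}$ for its law when it starts at $(x,n)$ with $x\geq0$, and $\PP_n$ if only the chain matters. The flow of $\dot x=v_n-\eps x$ is denoted by $\Phi^n_s$. The grain vanishes at time
\[
T:=\inf\{t\geq0:\ x_t<0\},
\]
and $n_T\le5$ whenever $T<\infty$.

\subsection{Solutions of the moment recursion}

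In terms of $k_n=X_n/\pi_n$, equation \eqref{X} with a normalization reads
\begin{equation}\label{k}
(Qk)_n+\eps k_n=0\quad\text{for } n\ge6,\qquad k_5=1 .
\end{equation}
Let $S_l$ be the hitting time of class $l$, and set $h_n(\eps):=\EE_ne^{\eps S_5}$ for $n\ge5$.

\begin{lemma}\label{L:rec}
There is $\eps_0\in(0,\infty)$ such that the following holds.
\begin{enumerate}
\item For $n\ge6$ the function $h_n$ is finite, continuous, and strictly increasing on $[0,\eps_0)$, with $h_n(0)=1$ and $h_n(\eps)\to\infty$ as $\eps\nearrow\eps_0$.
\item Problem \eqref{k} has a nonnegative solution if and only if $\eps<\eps_0$. For $N<\infty$ the only one is $h$. For $N=\infty$ they are the sequences $h+\alpha z$ with $\alpha\ge0$, where
\[
z_n:=h_n\sum_{l=5}^{n-1}\frac1{q^lh_lh_{l+1}} .
\]
\item For $N=\infty$ and $\eps<\eps_0$ we have $h_n\sim c\,n^\eps$ and $\pi_nz_n\sim c\,n^{-1-\eps}$ as $n\to\infty$.
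\end{enumerate}
\end{lemma}

\begin{proof}
The chain is positive recurrent, and $h_n=a_6\cdots a_n$ with $a_n(\eps):=\EE_ne^{\eps S_{n-1}}\in[1,\infty]$. Summing over the number of upward excursions from $n$ gives
\begin{equation}\label{a}
a_n=\frac{(\beta+1)n}{(d_n-\eps-\beta na_{n+1})_+},
\end{equation}
where $1/0=\infty$, and $a_{N+1}=0$ if $N<\infty$.

Let $N=\infty$ and fix $\eps\geq0$. We have $(Q+\eps)n^p=(\eps-p)n^p+O(n^{p-1})$. For large $n$ the sequences $u^\pm_n=n^\eps(1\pm n^{-1/2})$ are therefore positive with $\pm(Q+\eps)u^\pm\ge0$, and $(Q+\eps)n^{\eps+1}\le0$. We start the chain at a large $n$ and apply optional stopping at $S_{n-1}\wedge S_K$, where $K>n$. The two supersolutions give
\[
a_n\le u_n^-/u^-_{n-1},\qquad \EE_n\big[e^{\eps S_K};\,S_K<S_{n-1}\big]\le(n/K)^{\eps+1}.
\]
The subsolution then gives $u_n^+\le a_nu^+_{n-1}+u_K^+(n/K)^{\eps+1}$. Letting $K\to\infty$ we conclude that
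\begin{equation}\label{aasym}
a_n=1+\eps/n+O(n^{-3/2})\qquad\text{as } n\to\infty .
\end{equation}
In particular, on a given bounded range of $\eps$ the function $a_n$ is finite, hence continuous, for all large $n$.

For every $N$, backward induction in \eqref{a} now shows that all $a_n:[0,\infty)\to[1,\infty]$ are continuous. Moreover, $a_6<\infty$ implies $a_n<\infty$ for all $n\geq6$, and $a_6(d_6)=\infty$. Thus $\{a_6<\infty\}$ is a bounded interval $[0,\eps_0)$, and the first assertion follows.

By \eqref{a}, $h$ solves \eqref{k} if $\eps<\eps_0$. If $k\ge0$ is any solution, then $e^{\eps t}k_{n_t}$ stopped at $S_5$ is a nonnegative local martingale. Fatou's lemma gives $k\ge h$, and so $\eps<\eps_0$. For $N<\infty$ a solution of the recursion is determined by $k_N$, whence $k=h$. For $N=\infty$ the solution space is two-dimensional, and $z$ is the solution with $z_5=0$ obtained from $h$ by reduction of order. This proves the second assertion. The third follows from \eqref{aasym} and the formula for $z$.
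\end{proof}

\subsection{Lifetime and exit probabilities}

For $n\ge7$ and $\eps\ge0$ we define
\[
R_n(\eps):=\PP_{0,n}(T<\infty,\ n_T=5).
\]

\begin{lemma}\label{L:life}
For each $\eps>0$ we have $\EE_{x,n}T\le C\ln(x+n)$. The functions $R_n$ are positive and continuous on $(0,\infty)$. If $\mu<0$, they are also continuous at $\eps=0$.
\end{lemma}

\begin{proof}
The function $W=x+2n$ satisfies $\cL W\le-\eps x-n+4(\beta+1)\le-cW+C$. Hence
\[
\EE_{x,n}[W(x_t,n_t);\,T>t]\le e^{-ct}W(x,n)+C_1
\]
for some $C_1>0$. Choose $t$ with $e^{-ct}\le1/2$ and $p>0$ such that $\PP_{x,n}(T\le t)\ge p$ whenever $W\le4C_1$. This is possible because the chain may go down to class $2$ and stay there. Let $K=2C_1/p$. Then $\EE_{x,n}[W(x_t,n_t)+K;\,T>t]$ is at most $\frac12W+(1-\frac p2)K$ if $W\le4C_1$, and at most $\frac34W+K$ otherwise. In both cases it is at most $\theta(W+K)$ with a fixed $\theta<1$. Iteration gives
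\[
\PP_{x,n}(T>jt)\le\min\{1,C\theta^j(x+n)\},
\]
and summation over $j$ proves the first claim.

We have $R_n>0$ because the chain may go down to class $5$ and stay there. For the continuity, fix $\eps$. Then $T<\infty$ almost surely; for $\eps=0$ and $\mu<0$ this follows from the ergodic theorem. The holding times have densities, so almost surely $x_t\ne0$ at all jump times. Therefore the function
\[
t\mapsto e^{\eps t}x_t=\int_0^te^{\eps s}v_{n_s}\dd s
\]
is positive on $(0,T)$ and crosses zero transversally at $T$, in the interior of a holding interval. For a fixed path of the chain, $n_T$ is then unchanged by small perturbations of $\eps$. Dominated convergence completes the proof.
\end{proof}

\subsection{A sign property of the exit law}

In this subsection $N<\infty$ and $\eps>0$. We consider
\[
\rho_n(x):=\PP_{x,n}(n_T=5).
\]
Thus $0\le\rho_n\le1$, $\rho_n(0)=\delta_{n5}$ for $n\le5$, and $\rho_n(0)=R_n(\eps)$ for $n\ge7$.

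\begin{lemma}\label{L:smooth}
The functions $\rho_n$ are smooth on $[0,\infty)$ and satisfy $\cL\rho=0$. Moreover, $(1+x)\rho_n'$ is bounded.
\end{lemma}

\begin{proof}
Let $\theta_n(x)=\inf\{s\ge0:\Phi^n_sx<0\}$, which is infinite for $n\ge6$. Conditioning on the first jump gives
\[
\rho_n(x)=\delta_{n5}\,e^{-d_n\theta_n(x)}+\int_0^{\theta_n(x)}e^{-d_ns}(Q^+\rho)_n(\Phi^n_sx)\dd s .
\]
Away from $x=v_n/\eps$ we substitute $y=\Phi_s^nx$. This shows that $\rho_n$ is locally Lipschitz there, solves $(\cL\rho)_n=0$, and locally has one more derivative than $\rho_{n\pm1}$. For $n\ge6$ the maps $\Phi^n_s$ are affine contractions towards $v_n/\eps$, so near this point $\rho_n$ is as smooth as $\rho_{n\pm1}$. Since the points $v_n/\eps$ are distinct, smoothness follows by induction on the order of differentiation. The bound follows from $(\eps x-v_n)\rho_n'=(Q\rho)_n$.
\end{proof}

\begin{lemma}\label{L:sign}
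For every $x\ge0$ and every nonnegative nondecreasing sequence $(k_n)_{2\le n\le N}$ we have
\[
\sum_n\pi_nk_n\rho_n'(x)\le0 .
\]
\end{lemma}

\begin{proof}
Let $\sigma=\rho'$. Then $\cL\sigma=\eps\sigma$, and since $x_t$ stays bounded, $e^{-\eps t}\sigma_{n_t}(x_t)$ stopped at $T$ is a bounded martingale. From $\cL\rho=0$ and $J\pi=0$ we get
\begin{equation}\label{constraint}
\sum_n\pi_n(v_n-\eps x)\sigma_n(x)=0\qquad\text{for all } x\ge0 .
\end{equation}
For $n\le4$ we have $\rho_n(0)=0$, and hence
\begin{equation}\label{sigma0}
\sigma_n(0)=(Q^+\rho)_n(0)/|v_n|\ge0\qquad\text{for } n\le4 .
\end{equation}
We call a class $n$ \emph{descending at $x$} if $v_n<\eps x$.

\emph{Step 1: If the vector $\sigma(y)$ is not zero, then $\sigma_j(y)<0$ for some $j$ that is descending at $y$.}
Assume that $\sigma_j(y)\ge0$ for all such $j$. Let $T_y\le T$ be the time of first passage below $y$. The class $n_{T_y}$ is descending at $y$, so
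\begin{equation}\label{passage}
\sigma_n(x)=\EE_{x,n}\big[e^{-\eps T_y}\sigma_{n_{T_y}}(y)\big]\ge0\qquad\text{for all } x\ge y\text{ and all } n .
\end{equation}
For $x>\max\{y,v_N/\eps\}$, identity \eqref{constraint} then forces $\sigma(x)=0$. If $j$ is descending at $y$, the process started at $(x,j)$ passes $y$ without a jump with positive probability. Hence $\sigma_j(y)=0$ for all these $j$, and \eqref{passage} with $x=y$ gives $\sigma(y)=0$.

\emph{Step 2: The set
\[
B:=\big\{(x,n):\ \sigma_n(x)>0\ \text{ and }\ \sigma_l(x)<0\text{ for some } l<n\big\}
\]
is empty.}
Suppose not, and start the process at a point of $B$. The set $B$ is relatively open in $[0,\infty)\times\{2,\dots,N\}$, and $(0,n_T)\notin B$ by \eqref{sigma0}. The first exit time $\tau$ from $B$ therefore satisfies $0<\tau\le T$, and $(y,m):=(x_\tau,n_\tau)\notin B$. We claim that $\sigma_m(y)\le0$. This contradicts optional stopping, because $\sigma$ is positive at the starting point.

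Assume that $\sigma_m(y)>0$. Since $(y,m)\notin B$, we have $\sigma_l(y)\ge0$ for all $l\le m$. By Step 1 there is a descending class larger than $m$, so all classes $l\le m+1$ are descending at $y$. On a short interval $[y,y+\eta]$ we still have $\sigma_m>0$, and the equations
\[
(\eps x-v_l)\sigma_l'=(Q^+\sigma)_l-(d_l+\eps)\sigma_l,\qquad l<m,
\]
form a regular linear system with nonnegative off-diagonal coefficients, nonnegative forcing, and nonnegative data at $y$. Thus $\sigma_l\ge0$ on $[y,y+\eta]$ for all $l\le m$. Consequently
\[
\big([y,y+\eta]\times\{2,\dots,m+1\}\big)\cap B=\emptyset .
\]
Just before time $\tau$ the class is at most $m+1$, because the chain jumps by one. This class is descending at $y$, so $x_t$ approaches $y$ from above. Hence the process lies outside $B$ before time $\tau$, which is impossible.

\emph{Step 3: Conclusion.}
Let $\sigma(x)\ne0$, and let $j$ be the smallest index with $\sigma_j(x)<0$. Then $v_j<\eps x$ by Step 1. By Step 2 we have $\sigma_n(x)\ge0$ for $n<j$ and $\sigma_n(x)\le0$ for $n\ge j$. From \eqref{constraint} we infer that
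\[
(\eps x-v_j)\sum_n\pi_n\sigma_n=\sum_n\pi_n(v_n-v_j)\sigma_n\le0 .
\]
Therefore $\sum_n\pi_nk_n\sigma_n\le k_j\sum_n\pi_n\sigma_n\le0$.
\end{proof}

\section{Classification of self-similar solutions}\label{S:class}

We return to $7\le N\le\infty$. The profiles will be classified by means of the function
\[
\Theta(\eps):=\frac1{\pi_5}\sum_{n\ge7}v_n\pi_nh_n(\eps)R_n(\eps),\qquad0\le\eps<\eps_0 ,
\]
which is finite by Lemma \ref{L:rec}.

\subsection{Comparison of coupling weights}

\begin{lemma}\label{L:compare}
For every profile with weight $1/\eps$ and every $\delta>0$ we have
\[
\sum_{n\ge7}v_nX_nR_n(\delta)\le X_5\quad\text{if }\delta\le\eps,\qquad\quad
\sum_{n\ge7}v_nX_nR_n(\delta)\ge X_5\quad\text{if }\delta\ge\eps .
\]
In particular,
\begin{equation}\label{closure}
\sum_{n\ge7}v_nX_nR_n(\eps)=X_5 .
\end{equation}
\end{lemma}

\begin{proof}
For a finite $M$ with $7\le M\le N$, let $J^M$, $Q^M$, and $\rho^M$ belong to the model with maximal class $M$ and parameter $\delta$. Then
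\[
(v_n-\eps x)(\rho^M_n)'=-(Q^M\rho^M)_n+(\delta-\eps)\,x\,(\rho_n^M)' .
\]
Moreover, $(JG)_n=(J^MG)_n$ for $n<M$ and $(JG)_M=(J^MG)_M+F_M$. We multiply \eqref{G} by $\rho_n^M$, integrate by parts using Lemma \ref{L:smooth}, and sum over $n\le M$. The terms with $J^M$ and $Q^M$ cancel, and we obtain
\[
\sum_{n=7}^Mv_nX_n\rho^M_n(0)-X_5=(\eps-\delta)\int_0^\infty x\sum_{n\le M}G_n\,(\rho_n^M)'\dd x-\int_0^\infty F_M\,\rho_M^M\dd x .
\]
The sum under the first integral is nonpositive by Lemma \ref{L:sign} with $k_n=G_n(x)/\pi_n$, a choice that is admissible by Lemma \ref{L:mono}. The last integral tends to zero as $M\to N$.

It remains to pass to the limit on the left-hand side if $N=\infty$. The truncated chain can be coupled to agree with the full chain until the latter exceeds $M$. Since $T<\infty$ almost surely, this gives $\rho^M_n(0)\to R_n(\delta)$. Dominated convergence applies because $\sum_nnX_n<\infty$.
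\end{proof}

\subsection{Construction of profiles}

We now show that the necessary conditions \eqref{X} and \eqref{closure} are also sufficient. Let $\eps\ge0$, and let numbers $X_n\ge0$, $n\geq7$, be given with $\sum_{n\ge7}v_nX_n<\infty$. We consider the finite measure
\[
\mathbf P:=\sum_{n\ge7}v_nX_n\PP_{0,n}
\]
on paths and write $\mathbf E$ for the corresponding integral. Let $t_j$ be the time of the $j$th jump, with $t_0=0$. Let $s_n(x)=\inf\{s\ge0:\Phi^n_{-s}x<0\}$, which is finite only if $\eps x<v_n$. For $x\geq0$ we define $G^0=0$ and
\begin{equation}\label{iter}
G_n^{j+1}(x)=X_ne^{(\eps-d_n)s_n(x)}+\int_0^{s_n(x)}e^{(\eps-d_n)s}(J^+G^j)_n(\Phi^n_{-s}x)\dd s ,
\end{equation}
where the first term is omitted if $s_n(x)=\infty$. The functions $G^j_n$ increase with $j$ to a limit $G_n$.

\begin{lemma}\label{L:occupation}
We have $\sum_n\int_0^\infty G_n\dd x=\mathbf ET$, and $|v_n|G_n(0)=\mathbf P(T<\infty,\ n_T=n)$ for $n\le5$.
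\end{lemma}

\begin{proof}
We show by induction that $G_n^j$ is a density of the occupation measure
\[
\mathbf E\int_0^{T\wedge t_j}\mathbf 1\{x_t\in\cdot\,,\ n_t=n\}\dd t .
\]
Suppose that this holds for $j$. Consider those of the first $j$ jumps that occur before $T$ and lead into class $n$. Their positions have intensity $(J^+G^j)_n(y)\dd y$. The sojourn that begins at $y$ follows $x=\Phi^n_sy$ and lasts longer than $s$ with probability $e^{-d_ns}$. Since $\mathrm dy=e^{\eps s}\mathrm dx$, these sojourns contribute the integral in \eqref{iter}. For $n\geq7$ the initial sojourn has mass $v_nX_n$ and follows $x=\Phi_s^n0$ with $\mathrm dx=v_ne^{-\eps s}\mathrm ds$. It contributes the first term. This completes the induction.

For $n\le5$, a sojourn that begins at $y=\Phi^n_{-s}0$ reaches zero with probability $e^{-d_ns}$, and $\mathrm dy=|v_n|e^{\eps s}\mathrm ds$. Hence $\mathbf P(T<t_{j+1},\,n_T=n)=|v_n|G_n^{j+1}(0)$. Both claims follow as $j\to\infty$.
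\end{proof}

\begin{lemma}\label{L:construct}
Let $\eps>0$, and let $(X_n)_{n\ge5}$ be positive numbers that satisfy \eqref{X}, \eqref{closure}, and $\sum_nX_n\,n\ln n<\infty$. Then there is a profile with weight $1/\eps$ that has these moments.
\end{lemma}

\begin{proof}
We verify the conditions of Lemma \ref{L:reform} for the limit $G$ of \eqref{iter}. By Lemmas \ref{L:life} and \ref{L:occupation} we have $\sum_n\int_0^\infty G_n\dd x<\infty$ and $G_n(0)<\infty$ for $n\le5$. Moreover, \eqref{closure} says that $G_5(0)=X_5$.

The essential point is monotonicity in $x$. For $n\ge6$, equation \eqref{X} reads $(d_n-\eps)X_n=(J^+X)_n$, and so $d_n>\eps$. For these $n$ we extend $G^j_n$ and $G_n$ by the value $X_n$ to $x<0$. Then \eqref{iter} becomes
\begin{equation}\label{iter2}
G_n^{j+1}(x)=\int_0^\infty e^{(\eps-d_n)s}(J^+G^j)_n(\Phi^n_{-s}x)\dd s\qquad\text{for all } n\text{ and } x\ge0,
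\end{equation}
where negative arguments occur only for $n\ge7$. We claim that every $G_n^j$ is nonincreasing, and that $G^j_n\le X_n$ for $n\ge5$. This is true for $j=0$. If it holds for $j$, then \eqref{iter2} shows that all $G_n^{j+1}$ are nonincreasing on $[0,\infty)$ and that
\[
G^{j+1}_n\le\frac{(J^+X)_n}{d_n-\eps}=X_n\qquad\text{for } n\ge6 .
\]
Finally, $G_5^{j+1}\le G_5^{j+1}(0)\le G_5(0)=X_5$. This proves the claim.

Each $G_n$ is thus bounded and nonincreasing, and $G$ is a fixed point of \eqref{iter2}. Away from $x=v_n/\eps$, the substitution $y=\Phi^n_{-s}x$ shows that $G_n$ is locally Lipschitz and satisfies \eqref{G}. For $n\ge6$, the restrictions of $G_{n\pm1}$ to $[0,\infty)$ are therefore continuous at $v_n/\eps$. By dominated convergence in \eqref{iter2}, the same is true for $G_n$. Being monotone, bounded, continuous, and locally Lipschitz except at one point, $G_n$ is absolutely continuous on $[0,\infty)$.

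For $n\ge7$ we have $s_n(0)=0$ and hence $G_n(0)=X_n$. Together with $G_5(0)=X_5$ and \eqref{iter2}, this gives $G_6(0)=(J^+X)_6/(d_6-\eps)=X_6$. So the boundary values of $G$ satisfy \eqref{X}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lemma}\label{L:Theta}
Let $\beta<\beta_*(N)$. Then there is $\eps_*\in(0,\eps_0)$ such that
\[
\Theta<1\quad\text{on }(0,\eps_*),\qquad\Theta(\eps_*)=1,\qquad\Theta>1\quad\text{on }(\eps_*,\eps_0).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{L:rec} and \ref{L:life} and dominated convergence, $\Theta$ is continuous on $[0,\eps_0)$. It tends to infinity at $\eps_0$, because $h_7$ does and $R_7(\eps_0)>0$.

To compute $\Theta(0)$ we use \eqref{iter} with $\eps=0$ and $X_n=\pi_n$. By \eqref{rev}, the functions $k^j_n=G_n^j/\pi_n$ satisfy
\[
k_n^{j+1}(x)=e^{-d_ns_n(x)}+\int_0^{s_n(x)}e^{-d_ns}(Q^+k^j)_n(x-v_ns)\dd s .
\]
Let $Z_t=\int_0^tv_{n_s}\dd s$. Conditioning on the first jump shows that the probabilities $\PP_n(Z_t>x\text{ for some } t<t_j)$ obey the same recursion. Hence Lemma \ref{L:occupation} gives
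\[
\Theta(0)=G_5(0)/\pi_5=\PP_5\big(\sup\nolimits_tZ_t>0\big).
\]
Since $\mu<0$, we have $Z_t\to-\infty$ almost surely, so $\PP_5(\sup_tZ_t\le L)>0$ for some $L>0$. With positive probability the chain stays in class $5$ until time $L$, when $Z_L=-L$. By the Markov property, $\Theta(0)<1$.

It follows that $\Theta(\eps_*)=1$ for some $\eps_*\in(0,\eps_0)$. Lemma \ref{L:construct} provides a profile with weight $1/\eps_*$ and $X_n=\pi_nh_n(\eps_*)$ for $n\geq5$. For $0<\delta<\eps_*$, the strict monotonicity of $h_n$ and Lemma \ref{L:compare} yield
\[
\pi_5\Theta(\delta)<\sum_{n\ge7}v_n\pi_nh_n(\eps_*)R_n(\delta)\le\pi_5 .
\]
For $\eps_*<\delta<\eps_0$ both inequalities are reversed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, existence criterion and assertion 1]
Nonexistence for $\beta\ge\beta_*(N)$ is Corollary \ref{C:necessary}. Let $\beta<\beta_*(N)$ and set $\Gamma_*:=1/\eps_*$. Positive multiples of a profile are profiles with the same weight. Since $X_5>0$, we may normalize by $X_5=\pi_5$ instead of prescribing the area.

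Consider a profile with weight $1/\eps$. By Lemma \ref{L:rec} we have $\eps<\eps_0$ and
\begin{equation}\label{Xform}
X_n=\pi_n(h_n+\alpha z_n)\qquad\text{for } n\ge5
\end{equation}
with some $\alpha\ge0$, where the term with $\alpha$ is absent for $N<\infty$. Condition \eqref{closure} becomes
\begin{equation}\label{alpha}
\Theta(\eps)+\frac{\alpha}{\pi_5}\sum_{n\ge7}v_n\pi_nz_nR_n(\eps)=1 ,
\end{equation}
the second term being zero if $\alpha=0$. In that case $\eps=\eps_*$ by Lemma \ref{L:Theta}. If $\alpha>0$, then $N=\infty$ and $\Theta(\eps)<1$, so $\eps<\eps_*$. Moreover, $X_n\sim c\,n^{-1-\eps}$ and $\sum_nnX_n<\infty$ force $\eps>1$. In both cases \eqref{alpha} determines $\alpha$ from $\eps$, and Lemma \ref{L:determined} shows that the profile is unique.

Conversely, the profile with $\eps=\eps_*$ has been constructed above. If $N=\infty$ and $1<\eps<\eps_*$, then the sum in \eqref{alpha} is finite and positive, and $\Theta(\eps)<1$. Hence \eqref{alpha} has a solution $\alpha>0$, and the sequence \eqref{Xform} satisfies the assumptions of Lemma \ref{L:construct}.
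\end{proof}

\subsection{Decay of the profiles}

\begin{proof}[Proof of assertions 2 and 3]
The asymptotics of $X_n$ follow from \eqref{Xform} and Lemma \ref{L:rec}. For $N<\infty$, identity \eqref{poly} shows that $G(x)=0$ if $\eps x>N-6$.

Let $N=\infty$ and $U(\xi):=\sum_n\int_\xi^\infty g_n\dd\eta$. For any $r>0$, identity \eqref{poly} and $G_n\le X_n$ give
\begin{equation}\label{tail}
r\,U(\xi)=\sum_n(v_n-\xi+r)\,G_n(\Gamma\xi)\le\sum_n(v_n-\xi+r)_+X_n .
\end{equation}
For $\Gamma=\Gamma_*$ we take $r=1$ and use $y_+\le e^{\lambda y}/\lambda$. This yields $U(\xi)\le C_\lambda e^{-\lambda\xi}$ for every $0<\lambda<\ln(1/q)$, which proves assertion 2.

For $\Gamma_*<\Gamma<1$ we take $r=\xi/2$ in \eqref{tail} and find $U(\xi)\le C\xi^{-\eps}$. For the lower bound, \eqref{flux} gives
\[
\Gamma(\beta+1)(n+1)Y_{n+1}\ge\int_0^\infty F_n\dd x=\sum_{l>n}v_lX_l\ge c\,n^{1-\eps}.
\]
Thus $Y_n\ge c_1nX_n$ for some $c_1>0$ and all large $n$. For large $\xi$ it follows that
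\[
\int_\xi^\infty U\dd\eta\ge\sum_{n\ge2\xi/c_1}(Y_n-\xi X_n)\ge\xi\sum_{n\ge2\xi/c_1}X_n\ge c_2\,\xi^{1-\eps}
\]
with $c_2>0$. By the upper bound and $\eps>1$, we can fix $L>1$ such that $\int_{L\xi}^\infty U\dd\eta\le\frac12c_2\xi^{1-\eps}$. Since $U$ is nonincreasing, we conclude that $L\xi\,U(\xi)\ge\frac12c_2\xi^{1-\eps}$ for large $\xi$. After reducing the constant, the lower bound holds for all $\xi\geq1$.
\end{proof}

\subsection{Occurrence of algebraic tails}

\begin{proof}[Proof of assertion 4]
Let $N=\infty$, and let $X_n$ be the moments of the profile with weight $\Gamma_*$. The numbers $w_n:=(\beta+1)n(n+1)(qX_n-X_{n+1})$ tend to zero, and the definition of $J$ gives
\begin{equation}\label{w}
w_{n-1}-w_n=n\big(X_n+(JX)_n\big)\qquad\text{for } n\ge3 .
\end{equation}

Suppose that $\Gamma_*\ge1$. By Lemma \ref{L:reform} the right-hand side of \eqref{w} is nonnegative. Hence $w_n\ge0$, that is, $X_{n+1}\le qX_n$ for all $n\ge2$. With \eqref{poly} we obtain
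\[
4\sum_nX_n=\sum_n(n-1)X_{n+1}\le q\sum_n(n-1)X_n=5q\sum_nX_n .
\]
Thus $q\ge4/5$, which means $\beta\ge4$.

Suppose that $\Gamma_*\le1$. By \eqref{X} the right-hand side of \eqref{w} is nonpositive for $n\ge6$, so $X_n\ge q^{n-5}X_5$ for $n\ge5$. For $n\le5$, Lemma \ref{L:mono} gives $X_n\le X_5\pi_n/\pi_5$. Now \eqref{poly} implies
\[
\beta^2=\sum_{n\ge7}v_nq^{n-5}\le\sum_{n\le5}|v_n|\frac{\pi_n}{\pi_5}=1+\frac5{2q}+\frac5{q^2}+\frac{10}{q^3}.
\]
For $\beta\ge5.3$ we have $1/q<1.19$, so the right-hand side would be less than $28<\beta^2$. Hence $\beta<5.3$. This completes the proof of Theorem \ref{T:main}.
\end{proof}

\end{document}
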